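\documentclass[a4paper,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\setm}{\setminus}
\newcommand{\Cp}{C_p}
\newcommand{\cp}{\operatorname{cap}_p}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\fineint}{fine-int}
\newcommand{\psubset}{\mathrel{\overset{\scriptscriptstyle p}{\subset}}}
\newcommand{\pSubset}{\mathrel{\overset{\scriptscriptstyle p}{\Subset}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\p}{{$p\mspace{1mu}$}}
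\newcommand{\R}{\mathbf{R}}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Npploc}{N^{1,p}_{\textup{fine-loc}}}

\begin{document}

\title{A truncation proof of the convergence theorem for
\p-superminimizers on quasiopen sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract.}
Bj\"orn, Bj\"orn and Latvala proved that, under suitable local bounds, the
lower limit of a sequence of fine \p-superminimizers on a quasiopen set is a
fine \p-superminimizer. We give a short proof of their theorem, based on one
inequality for the energy of a minimum of two functions. It needs no
Caccioppoli inequality, obstacle problem or local-to-global principle.
We also answer a question of theirs about enlarging \p-strict subsets, and
replace their four alternative assumptions on the limit by a single one.
The setting is a complete metric space with a doubling measure and a
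\p-Poincar\'e inequality, $1<p<\infty$.
}

\section{Introduction}
\label{sect-intro}

Much of potential theory depends on being able to pass to the limit in
sequences of supersolutions. For nonlinear problems on open sets, such
results can be found in Heinonen--Kilpel\"ainen--Martio~\cite{HeKiMa} for
weighted $\R^n$, and in Kinnunen--Martio~\cite{KiMa02} and
Bj\"orn--Bj\"orn--Parviainen~\cite{BBP} for metric spaces.

In fine potential theory, see Fuglede~\cite{Fug} for the linear case, the
underlying sets are only finely open or quasiopen.
Kilpel\"ainen--Mal\'y~\cite{KiMa92} obtained monotone convergence theorems
for fine supersolutions on quasiopen subsets of $\R^n$.
Bj\"orn--Bj\"orn--Latvala introduced fine superminimizers on metric spaces
in~\cite{BBLat4}. In~\cite{BBLconv} they proved a convergence theorem for
sequences which need not be monotone, with the Perron method
of~\cite{BBLperron} in view. The purpose of this note is to give a simpler
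proof of that theorem.

Let $U$ be a quasiopen subset of a complete metric space $X$ with a doubling
measure $\mu$ and a \p-Poincar\'e inequality, where $1<p<\infty$.
We write $V\psubset U$ if some function in the Newtonian space $\Np(X)$ equals
$1$ on $V$ and vanishes off $U$, and $V\pSubset U$ if moreover $\overline V$
is a compact subset of $U$. The remaining definitions are given in
Sections~\ref{sect-prelim}--\ref{sect-trunc}. We prove the theorem in the
following form.

\begin{thm} \label{thm-main}
Let $u_1,u_2,\dots$ be fine superminimizers in $U$ and put
$u=\liminf_{j\to\infty}u_j$. Suppose that each finely open $V\pSubset U$
admits $f,h\in\Np(V)$, $m\ge1$ and $M\ge0$ such that
\begin{align}
 u_j&\ge f \quad\text{a.e.\ in $V$ for all } j\ge m, \label{eq-lower}\\
 |u-h|&\le M \quad\text{a.e.\ in } V. \label{eq-h}
\end{align}
Then $u$ is a fine superminimizer in $U$.
\end{thm}

Condition \eqref{eq-h} is also necessary, since for a fine superminimizer $u$
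one can take $h=u$. The main result of~\cite{BBLconv} in its general form,
which includes Theorem~1.1 therein, is an immediate consequence.

\begin{cor} \label{cor-BBL}
\textup{(Theorem~7.4 in~\cite{BBLconv})}
The conclusion of Theorem~\ref{thm-main} holds if \eqref{eq-lower} is kept and
\eqref{eq-h} is replaced by any one of the following\/\textup{:}
\begin{enumerate}
\item \label{c-a} $u\in L^\infty(U)$\textup{;}
\item \label{c-b} $u\in\Npploc(U)$\textup{;}
\item \label{c-c} each finely open $V\psubset U$ admits $h\in\Np(V)$ with
 $u-h\in L^\infty(V)$\textup{;}
\item \label{c-d} each finely open $V\pSubset U$ admits a quasiopen $V'$ and
 $h\in\Np(V')$ with $V\psubset V'\subset U$ and $u-h\in L^\infty(V')$.
\end{enumerate}
\end{cor}

The proof in~\cite{BBLconv} is the only one we know of. It starts with a
Caccioppoli-type inequality and local-to-global principles, and then treats
decreasing and increasing sequences by separate methods. Decreasing sequences
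are handled by the comparison principle for obstacle problems, and increasing
ones by an absorption argument adapted from~\cite{KiMa02}. A further obstacle
problem reduces general sequences to these cases.

We use the following inequality instead. Here $g_v$ is the minimal \p-weak
upper gradient of $v$, and $\wedge$ and $\vee$ denote minimum and maximum.

\begin{prop} \label{prop-trunc}
\textup{(Truncation inequality)}
Let $u_1,u_2,\dots$ be fine superminimizers in $U$ and put
$u=\liminf_{j\to\infty}u_j$. Let $V\pSubset U$ be finely open and suppose that
\eqref{eq-lower} holds for some $f\in\Np(V)$ and $m\ge1$.
If $A\psubset V$ is quasiopen and $w\in\Np(V)$ satisfies $w\le u$ a.e.\ in
$V\setm A$, then $u\wedge w\in\Np(A)$ and
\begin{equation} \label{eq-trunc}
 \int_A g_{u\wedge w}^p\,d\mu\le\int_A g_w^p\,d\mu.
\end{equation}
\end{prop}

In the usual definition of a superminimizer, the function occurs on both sides
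of the inequality, which makes it hard to pass to the limit.
In \eqref{eq-trunc} it occurs only on the left, so lower semicontinuity of the
energy is enough. One choice of $w$ then shows that $u\in\Npploc(U)$, and
another gives the superminimizing property.

Inequalities of this type are known to characterize excessive functions of
Dirichlet forms, see Schmidt~\cite[Section~2.4]{Schmidt} and
Schmidt--Zimmermann~\cite[Proposition~3.11]{SZ}. The latter paper also notes
the stability of such functions under countable infima. What we add is a
localized version, which only requires the lower bound \eqref{eq-lower}.
Truncation at the levels $f+k$, which we use for this, also appears
in~\cite[Section~6]{BBLconv}, but there $f$ has to be a fine superminimizer.

To make room for the first choice of $w$, we need to enlarge sets
$W\pSubset U$.

\begin{prop} \label{prop-enlarge}
Every $W\pSubset U$ admits a quasiopen set $V$ with $W\psubset V\pSubset U$.
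For finely open $W$, there is a finely open $V$ with this property.
\end{prop}

This answers the question raised after Open problem~1.5 in~\cite{BBLconv}.
That problem itself asks for $W\pSubset V$, which we neither prove nor need.

The note is organized as follows. Section~\ref{sect-prelim} lists the standard
properties of Newtonian functions that we use. Propositions~\ref{prop-enlarge}
and~\ref{prop-trunc} are proved in Sections~\ref{sect-fine}
and~\ref{sect-trunc}, respectively, and Theorem~\ref{thm-main} is deduced in
Section~\ref{sect-seq}. No result from~\cite{BBLconv}, and no earlier result
about superminimizers, enters these proofs.

\section{Notation and preliminaries}
\label{sect-prelim}

\emph{From now on, $1<p<\infty$ and $X$ is a complete metric space with more
than one point, carrying a complete doubling Borel measure $\mu$ and supporting
a \p-Poincar\'e inequality.}

\medskip

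Our terminology is that of Bj\"orn--Bj\"orn~\cite{BBbook}.
Let $E\subset X$ be measurable. A measurable $g\ge0$ is a \emph{\p-weak upper
gradient} of $v:E\to[-\infty,\infty]$ if $|v(x)-v(y)|\le\int_\gamma g\,ds$ for
\p-almost every rectifiable curve $\gamma$ in $E$, where $x$ and $y$ are its
endpoints. The space $\Np(E)$ consists of the everywhere defined $v\in L^p(E)$
having such a $g$ in $L^p(E)$. The a.e.\ smallest one is denoted $g_v$, and
\[
 \|v\|_{\Np(E)}^p=\int_E(|v|^p+g_v^p)\,d\mu.
\]
By $\Np_0(E)$ we mean the functions in $\Np(X)$ which vanish off $E$. We
identify them with their restrictions to $E$.

The standing assumptions say that there are constants $C$ and $\lambda$ such
that $0<\mu(2B)\le C\mu(B)<\infty$ and
\[
 \frac1{\mu(B)}\int_B|v-v_B|\,d\mu
 \le C\diam(B)\biggl(\frac1{\mu(\lambda B)}\int_{\lambda B}g^p\,d\mu\biggr)^{1/p}
\]
for all balls $B$ and all integrable $v$ with \p-weak upper gradient $g$, where
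$v_B$ is the mean of $v$ over $B$. They imply that closed bounded sets are
compact.

The \emph{capacity} $\Cp(E)$ of a set $E\subset X$ is the infimum of
$\|v\|_{\Np(X)}^p$ over all $v$ with $v\ge1$ on $E$. We write \emph{q.e.}\ for
``outside a set of capacity zero''. A set $V$ is \emph{quasiopen} if there are
open sets $G$ of arbitrarily small capacity such that $V\cup G$ is open.
Such a set is measurable and \p-path open \cite[Remark~3.5]{Sh-harm}, and
``q.e.'' has the same meaning in the metric space $V$ as in $X$
\cite[Proposition~4.2]{BBMaly}.

The following facts hold for quasiopen $V$ and $v,w\in\Np(V)$.

\begin{itemize}
\item[(N1)] $\Np(V)$ is closed under linear combinations, $\wedge$ and $\vee$.
Its members are finite q.e., and can be changed on a set of capacity zero
without affecting membership or $g_v$. If $v\le w$ a.e., then $v\le w$ q.e.
See \cite[Chapter~1]{BBbook}, in particular Corollary~1.60.

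\item[(N2)] $g_v=g_w$ a.e.\ on the set where $v=w$
\cite[Corollary~2.21]{BBbook}. Hence
\begin{equation} \label{eq-lattice}
 g_{v\wedge w}^p+g_{v\vee w}^p=g_v^p+g_w^p\quad\text{a.e.}
\end{equation}
Also, the minimal \p-weak upper gradient of $v$ in a quasiopen $A\subset V$ is
the restriction of $g_v$ \cite[Proposition~3.5]{BBnonopen}, so the notation
$g_v$ is unambiguous.

\item[(N3)] If $0\le v\le\eta$ q.e.\ in $V$ for some $\eta\in\Np_0(V)$, then
$v\in\Np_0(V)$ \cite[Lemma~2.37]{BBbook}.

\item[(N4)] If $\{v_j\}_{j=1}^\infty$ is bounded in $\Np(V)$ and converges
q.e.\ to a function $z$, then $z\in\Np(V)$ and
$\int_Vg_z^p\,d\mu\le\liminf_{j\to\infty}\int_Vg_{v_j}^p\,d\mu$.
This is the usual consequence of Mazur's lemma, see
\cite[Corollary~6.3]{BBbook}.

\item[(N5)] Multiplication by a bounded Lipschitz function is a bounded
operator on $\Np(X)$, by the Leibniz rule \cite[Theorem~2.15]{BBbook}.

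\item[(N6)] Every $\eta\in\Np(X)$ is quasicontinuous, i.e.\ $\eta|_{X\setm G}$
is continuous for open sets $G$ of arbitrarily small capacity
\cite[Theorem~1.1]{BBS5}. In particular, the sets $\{\eta>t\}$ are quasiopen.
\end{itemize}

\section{Fine topology and \texorpdfstring{\p}{p}-strict subsets}
\label{sect-fine}

\emph{In the rest of the note, $U\subset X$ is a nonempty quasiopen set.}

\medskip

A set $V\subset X$ is \emph{finely open} if every $x\in V$ satisfies
\[
 \int_0^1\biggl(\frac{\cp(B(x,r)\setm V,B(x,2r))}{\cp(B(x,r),B(x,2r))}
 \biggr)^{1/(p-1)}\frac{dr}{r}<\infty.
\]
Here $\cp(E,B)$ is the infimum of $\int_Xg_v^p\,d\mu$ over all $v\in\Np_0(B)$
with $v\ge1$ on $E$, and the quotient is read as $1$ if its denominator
vanishes. The finely open sets form a topology, whose interior operation is
denoted $\fineint$. All we need to know about it is the following fact from
Bj\"orn--Bj\"orn--Latvala~\cite[Theorem~1.4]{BBLat2}.

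\begin{itemize}
\item[(N7)] A set $V$ is quasiopen if and only if $\Cp(V\setm\fineint V)=0$.
\end{itemize}

\begin{deff} \label{def-strict}
We write $W\psubset V$, and call $W$ a \emph{\p-strict subset} of $V$, if some
$\eta\in\Np_0(V)$ equals $1$ on $W$. If in addition $\overline W$ is a compact
subset of $V$, we write $W\pSubset V$. The space $\Npploc(U)$ consists of the
functions on $U$ which lie in $\Np(W)$ for each finely open $W\pSubset U$.
\end{deff}

By truncation, we may always take $0\le\eta\le1$. The natural candidate for $V$
in Proposition~\ref{prop-enlarge} is $\{\eta>\tfrac12\}$, but its closure may
leave $U$ since $\eta$ is only quasicontinuous. We correct this by lowering
$\eta$ on the exceptional sets, without changing it on $W$.

\begin{proof}[Proof of Proposition~\ref{prop-enlarge}]
Assume that $W$ is nonempty and put $\delta(x)=\dist(x,W)$. Take
$\eta\in\Np_0(U)$ with $0\le\eta\le1$ and $\eta=1$ on $W$. After multiplication
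by $(1-\delta)_+$, it has bounded support. For $k=1,2,\dots$\,, (N6) gives an
open set $G_k$ such that $\eta|_{X\setm G_k}$ is continuous, and a nonnegative
$\rho_k\in\Np(X)$ with $\rho_k\ge1$ on $G_k$ and with as small a norm as we
wish. By (N5) we can thus arrange that
$\|(k\delta\wedge1)\rho_k\|_{\Np(X)}\le2^{-k}$. Let
\[
 \rho=\sum_{k=1}^\infty(k\delta\wedge1)\rho_k,\qquad
 \zeta=(\eta-\rho)_+\qquad\text{and}\qquad
 V=\bigl\{\zeta>\tfrac12\bigr\}.
\]
Then $\rho\in\Np(X)$ by (N4), so $\zeta\in\Np_0(U)$, and $\zeta=1$ on $W$.
The set $V$ is bounded and quasiopen, and the functions $(2\zeta-1)_+$ and
$2\zeta\wedge1$ show that $W\psubset V\psubset U$.

On $V$ we have $\eta>\tfrac12$ and $\rho<1$, whereas $\rho\ge1$ on
$G_k\cap\{\delta\ge1/k\}$. Hence, for every $k$,
\[
 V\subset F_k\cup\{\delta\le1/k\},\quad\text{where }
 F_k=\bigl\{x\in X\setm G_k:\eta(x)\ge\tfrac12\bigr\}\subset U.
\]
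Both $F_k$ and $\{\delta\le1/k\}$ are closed, so their union also contains
$\overline V$. A point of $\overline V$ therefore lies either in some $F_k$ or
in $\{\delta=0\}=\overline W$, and in both cases in $U$. Thus $V\pSubset U$.

If $W$ is finely open, then $W\subset\fineint V$, and (N7) and (N1) allow us to
replace $V$ by $\fineint V$.
\end{proof}

\begin{remark}
Exceptional sets are cut away in a similar manner in the proof of
\cite[Proposition~4.5]{BBLat4}, and a related combination of small sets with
Lipschitz cutoffs at the scales $1/k$ occurs in the proof of
\cite[Proposition~3.3]{BBMaly}. The level set at height $\tfrac12$ is used as in
\cite[Lemma~3.7]{BBLconv}, which gives $W\psubset V\psubset U$ without the
compact inclusion.
\end{remark}

\section{Fine superminimizers and the truncation inequality}
\label{sect-trunc}

We recall Definition~5.1 of~\cite{BBLat4}.

\begin{deff} \label{def-super}
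We call $u\in\Npploc(U)$ a \emph{fine superminimizer} in $U$ if
\begin{equation} \label{eq-super}
 \int_Vg_u^p\,d\mu\le\int_Vg_{u+\phi}^p\,d\mu
\end{equation}
whenever $V\pSubset U$ is finely open and $0\le\phi\in\Np_0(V)$.
\end{deff}

Note that sets $V\pSubset U$ have finite measure, so that constants belong to
$\Np(V)$.

\begin{proof}[Proof of Proposition~\ref{prop-trunc}]
Write $I(v)=\int_Vg_v^p\,d\mu$. We may assume that $m=1$, and then $u_j\ge f$
q.e.\ in $V$ for all $j$, by (N1). Take $\eta\in\Np_0(V)$ with $0\le\eta\le1$
and $\eta=1$ on $A$. Fix $k\ge1$ for the moment and let
\[
 w_k=w\wedge(f+k\eta).
\]

If $z\in\Np(V)$ and $z\le w_k$, then $0\le(z-u_j)_+\le k\eta$ q.e. By (N3),
$(z-u_j)_+$ is thus a test function in \eqref{eq-super} for $u_j$, which gives
$I(u_j)\le I(u_j\vee z)$. In view of \eqref{eq-lattice}, this means that
\[
 I(u_j\wedge z)\le I(z).
\]
As $u_j\wedge z\le w_k$, we can iterate this inequality, starting from $z=w_k$,
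and obtain
\[
 I(u_i\wedge u_{i+1}\wedge\dots\wedge u_l\wedge w_k)\le I(w_k),
 \qquad i\le l.
\]
The functions on the left lie q.e.\ between $f\wedge w$ and $w$, so they form a
bounded set in $\Np(V)$. Let first $l\to\infty$ and then $i\to\infty$.
The iterated pointwise limit is $u\wedge w_k$, and two applications of (N4)
show that
\begin{equation} \label{eq-wk}
 u\wedge w_k\in\Np(V)\quad\text{and}\quad I(u\wedge w_k)\le I(w_k).
\end{equation}

Almost everywhere in $V\setm A$ we have $w_k\le w\le u$. By (N2), this set
therefore contributes equally to the two sides of the inequality in
\eqref{eq-wk}. On $A$ we have $w_k=w\wedge(f+k)$. Consequently,
\[
 \int_Ag_{u\wedge w_k}^p\,d\mu\le\int_Ag_{w_k}^p\,d\mu
 \le\int_Ag_w^p\,d\mu+\int_{A\cap\{w>f+k\}}g_f^p\,d\mu.
\]
Now let $k\to\infty$. The last integral tends to $0$ by dominated convergence.
The functions $u\wedge w_k$ lie q.e.\ between $f\wedge w$ and $w$, and tend to
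$u\wedge w$ q.e.\ in $A$. Applying (N4) on $A$ completes the proof.
\end{proof}

\section{Sequences of fine superminimizers}
\label{sect-seq}

It remains to make the two choices of $w$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We first show that $u\in\Npploc(U)$. Let $W\pSubset U$ be finely open.
Using Proposition~\ref{prop-enlarge} twice, we find finely open sets $A$ and
$V$ with
\[
 W\psubset A\psubset V\pSubset U.
\]
Let $h$ and $M$ be as in \eqref{eq-h} for this $V$, take $\eta\in\Np_0(A)$ with
$0\le\eta\le1$ and $\eta=1$ on $W$, and put
\[
 w=h-M+(2M+1)\eta.
\]
Then $w=h-M\le u$ a.e.\ in $V\setm A$, so $u\wedge w\in\Np(A)$ by
Proposition~\ref{prop-trunc}. In particular,
\[
 v:=u\wedge(h+M+1)\in\Np(W).
\]
By \eqref{eq-h}, $v\le h+M$ a.e.\ in $W$, and hence q.e.\ in $W$ by (N1).
As $h$ is finite q.e., this forces $v=u$ q.e.\ in $W$. Thus $u\in\Np(W)$.

To prove \eqref{eq-super}, let $V\pSubset U$ be finely open,
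$0\le\phi\in\Np_0(V)$ and $\eps>0$. The set $A=\{\phi>\eps\}$ is quasiopen, and
the function $(\phi/\eps)\wedge1$ shows that $A\psubset V$. By the first part,
\[
 w:=u+(\phi-\eps)_+\in\Np(V).
\]
We have $u\wedge w=u$, with $w=u$ on $V\setm A$ and $w=u+\phi-\eps$ on $A$.
Proposition~\ref{prop-trunc} and (N2) therefore give
\[
 \int_{\{\phi>\eps\}}g_u^p\,d\mu\le\int_{\{\phi>\eps\}}g_{u+\phi}^p\,d\mu.
\]
Letting $\eps\to0$ yields the same inequality on $\{\phi>0\}$. Since
$g_u=g_{u+\phi}$ a.e.\ on the rest of $V$, \eqref{eq-super} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-BBL}]
Let $V\pSubset U$ be finely open. Then \eqref{eq-h} holds, for a suitable $M$,
with $h=0$ in case~\ref{c-a}, with $h=u$ in case~\ref{c-b}, and with the
restriction to $V$ of the given function $h$ in cases~\ref{c-c} and~\ref{c-d}.
So Theorem~\ref{thm-main} applies.
\end{proof}

\begin{thebibliography}{99}

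\bibitem{BBbook} {\sc Bj\"orn, A.} and {\sc Bj\"orn, J.},
{\it Nonlinear Potential Theory on Metric Spaces},
EMS Tracts in Mathematics {\bf 17}, European Math. Soc., Z\"urich, 2011.

\bibitem{BBnonopen} {\sc Bj\"orn, A.} and {\sc Bj\"orn, J.},
Obstacle and Dirichlet problems on arbitrary nonopen sets in metric spaces,
and fine topology, {\it Rev. Mat. Iberoam.} {\bf 31} (2015), 161--214.

\bibitem{BBLat2} {\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Latvala, V.},
The Cartan, Choquet and Kellogg properties of the fine topology on metric
spaces, {\it J. Anal. Math.} {\bf 135} (2018), 59--83.

\bibitem{BBLat4} {\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Latvala, V.},
The Dirichlet problem for \p-minimizers on finely open sets in metric spaces,
arXiv:2106.13738.

\bibitem{BBLconv} {\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Latvala, V.},
Convergence and local-to-global results for \p-superminimizers on quasiopen
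sets, arXiv:2206.02697.

\bibitem{BBLperron} {\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Latvala, V.},
The Perron method associated with finely \p-harmonic functions on finely open
sets, arXiv:2209.01150.

\bibitem{BBMaly} {\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Mal\'y, J.},
Quasiopen and \p-path open sets, and characterizations of quasicontinuity,
{\it Potential Anal.} {\bf 46} (2017), 181--199.

\bibitem{BBP} {\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Parviainen, M.},
Lebesgue points and the fundamental convergence theorem for superharmonic
functions on metric spaces, {\it Rev. Mat. Iberoam.} {\bf 26} (2010), 147--174.

\bibitem{BBS5} {\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Shanmugalingam, N.},
Quasicontinuity of Newton--Sobolev functions and density of Lipschitz functions
on metric spaces, {\it Houston J. Math.} {\bf 34} (2008), 1197--1211.

\bibitem{Fug} {\sc Fuglede, B.},
{\it Finely Harmonic Functions}, Springer, Berlin--New York, 1972.

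\bibitem{HeKiMa} {\sc Heinonen, J., Kilpel\"ainen, T.} and {\sc Martio, O.},
{\it Nonlinear Potential Theory of Degenerate Elliptic Equations},
2nd ed., Dover, Mineola, NY, 2006.

\bibitem{KiMa92} {\sc Kilpel\"ainen, T.} and {\sc Mal\'y, J.},
Supersolutions to degenerate elliptic equation on quasi open sets,
{\it Comm. Partial Differential Equations} {\bf 17} (1992), 371--405.

\bibitem{KiMa02} {\sc Kinnunen, J.} and {\sc Martio, O.},
Nonlinear potential theory on metric spaces,
{\it Illinois J. Math.} {\bf 46} (2002), 857--883.

\bibitem{Schmidt} {\sc Schmidt, M.}, Energy forms, arXiv:1703.04883.

\bibitem{SZ} {\sc Schmidt, M.} and {\sc Zimmermann, I.},
The extended Dirichlet space and criticality theory for nonlinear Dirichlet
forms, arXiv:2501.18391.

\bibitem{Sh-harm} {\sc Shanmugalingam, N.},
Harmonic functions on metric spaces,
{\it Illinois J. Math.} {\bf 45} (2001), 1021--1050.

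\end{thebibliography}
\end{document}
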